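\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Is}{\mathcal I}
\newcommand{\CSP}{\textup{\#CSP}}
\newcommand{\PlCSP}{\textup{Pl-\#CSP}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{{\tt T}}

\title{\bf A Short Proof That Matchgates Capture\\ Tractable Planar \#CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Lu and Xia proved that a counting CSP given by real symmetric
functions of Boolean variables is tractable on all graphs, or is \#P-hard
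in general but solved on planar graphs by a holographic algorithm with
matchgates, or is \#P-hard on planar graphs. We give a short proof of this
theorem. It uses no earlier dichotomy, planar or otherwise. The only
hardness result it needs is that of one Ising model on general graphs.

To each constraint function we attach the orthogonal projection onto the
span of its triples of consecutive values. This projection can be
interpolated by planar gadgets. If it has rank three, it yields a
crossover. If its rank is smaller, the function satisfies a second order
recurrence, from which the tractable classes can be read off.
\end{abstract}

\section{Introduction}

An instance of the counting problem $\CSP(\F)$ applies functions from a set
$\F$ to tuples of Boolean variables. The task is to multiply the resulting
values and sum the product over all assignments. In $\PlCSP(\F)$ the
incidence graph of variables and constraints must be planar. The Ising
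model shows that this restriction matters: its partition function is
\#P-hard in general, while on planar graphs it reduces to the FKT algorithm
for counting perfect matchings~\cite{TF,Kas}. Valiant's holographic
algorithms~\cite{Val08} extend this reduction to all problems whose
functions become matchgate signatures after a change of basis.

Cai, Lu and Xia~\cite{CLX10} showed that for real symmetric functions
planarity helps in no other way. Their proof first classifies planar
Holant$^c$ problems. That step uses the Holant$^*$ and Holant$^c$
dichotomies of~\cite{CLX09}, the hardness of planar counting problems, a
crossover gadget whose three parameters solve a polynomial system, and a
sequence of case analyses. A planar pairing argument and an analysis of
signatures entry by entry then transfer the result to \#CSP. Guo and
Williams~\cite{GW} extended the theorem to complex values, using a
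dichotomy for planar spin systems and a new dichotomy for signatures of
arity four. Cai and Fu~\cite{CF} removed the symmetry assumption, with a
still longer proof. Recent work on planar graph
homomorphisms~\cite{CT,LM} treats a single binary function on a larger
domain.

We prove the theorem of Cai, Lu and Xia directly, in its full form
(Theorem~\ref{thm:main}). The proof asks two questions about $\F$. Can it
simulate, in the plane, all unary functions? Can it simulate all Ising
interactions $[x,y,x]$? The answers determine the outcome:
\begin{center}
\begin{tabular}{l|l|l}
 & not all Ising interactions & all Ising interactions\\ \hline
not all unary functions & $\F$ is affine & matchgates, or a crossover\\
all unary functions & $\F$ is of product type & a crossover
\end{tabular}
\end{center}
In the right column $\CSP(\F)$ is \#P-hard, and a crossover carries this
hardness to the plane. So the classification on general graphs comes out
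of the same argument. Section~\ref{sec:interp} contains the one
interpolation lemma that we use. Section~\ref{sec:cross} constructs the
crossovers, and Section~\ref{sec:csp} proves the table. The other two
theorems of~\cite{CLX10}, on Holant$^c$ and on 2-3 regular graphs, are
neither used nor reproved. Our argument relies on real values and on
symmetry, so it does not give the extensions in~\cite{GW,CF}.

Several ingredients are borrowed. Working in the Hadamard basis and aiming
for a crossover are ideas of~\cite{CLX10}. Interpolation goes back to
Valiant~\cite{Val79}, Vadhan~\cite{Vad}, and Dyer and Greenhill~\cite{DG};
recent uses of its spectral form include~\cite{CT,LM}. Joining two copies
of a signature to get a Gram matrix is the double gadget of~\cite{CLX10}
and the mating gadget of~\cite{CFS,SC,GST}. The closest precursor of our
rank three case is due to Cai, Guo and Williams~\cite{CGW}. From a
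``redundant'' $4\times4$ matrix of rank three they interpolate the
projection onto symmetric tensors, and prove it hard through Eulerian
orientations. Guo and Williams~\cite{GW} obtain the planar version through
the planar Tutte polynomial. Our expression for the crossover in Pauli
matrices is the standard exchange identity of quantum mechanics, and the
power of the swap gate added to matchgates is well known in quantum
computing (see~\cite{BG}). The steps for which we know no earlier source
are the passage from the symmetric projection to a crossover by taking
signs of eigenvalues, and the use of one projection, in every arity, to
identify the tractable classes.

\section{Preliminaries}

\subsection{Problems and Definitions}

A \emph{signature} of arity $n\ge1$ is a function $\{0,1\}^n\to\mathbb C$.
A symmetric signature is written $[f_0,\dots,f_n]$, where $f_j$ is its
value at Hamming weight $j$. The equality signature $=_n$ is
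$[1,0,\dots,0,1]$, with $(=_1)=[1,1]$.

A \emph{signature grid} is a graph, possibly with loops and parallel edges,
in which each vertex carries a signature whose inputs are the incident
edges. Its value is the sum, over all $0$-$1$ assignments to the edges, of
the product of the vertex values. In a \emph{planar} grid the graph is
embedded in the plane, and the inputs of each vertex are in
counterclockwise order from a specified first edge. For a set $\G$ of
signatures, $\CSP(\G)$ is the problem of evaluating grids labeled by
members of $\G$ and equalities, and $\PlCSP(\G)$ is its restriction to
planar grids. This agrees with the definition in the introduction:
equality vertices are the variables, adjacent equalities can be merged, and
an edge between two constraints can be subdivided by $=_2$.

Throughout, $\F$ is a set of real symmetric signatures. It may be infinite.
As in~\cite{CLX10}, \#P-hardness then means hardness of a finite subset,
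and algorithms receive the signatures as part of the input. All numbers
below are algebraic over the field generated by the values of $\F$. Each
hardness reduction uses only arithmetic and equality tests in a field
generated by finitely many fixed constants. The reader may therefore take
all values to be algebraic, or allow any reals that are handled by exact
arithmetic. We write $i=\sqrt{-1}$.

\subsection{Gates and Available Signatures}

A \emph{planar gate} is a planar grid with dangling edges in its outer
face. Summing over the internal edges gives a signature on the dangling
edges. With equalities, planar gates can sum over an input and identify
cyclically consecutive inputs. They can also multiply a signature by a
unary function of one input, or by a binary function of two cyclically
consecutive inputs.

We identify a binary signature with a $2\times2$ matrix. We identify
$g(x_1,x_2,x_3,x_4)$ with the $4\times4$ matrix whose rows are indexed by
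$x_1x_2$ and whose columns are indexed by $x_4x_3$. Gates in series then
give matrix products, and two binary gates side by side give a Kronecker
product. The \emph{crossover} $S$ is the indicator of
``$x_1=x_3$ and $x_2=x_4$''. Its matrix sends $u\otimes v$ to $v\otimes u$.

\begin{definition}
A signature $g$ is \emph{available} if there is a finite $\F_0\subseteq\F$
such that, for every finite set of signatures $\G\supseteq\F_0$,
\[
\PlCSP(\G\cup\{g\})\le_{\T}\PlCSP(\G)
\quad\text{and}\quad
\CSP(\G\cup\{g\})\le_{\T}\CSP(\G).
\]
A set of signatures is available if each of its members is.
\end{definition}

Equalities and members of $\F$ are available. Since $\G$ is arbitrary,
finitely many available signatures can be used together, by removing them
one at a time. Hence available signatures are closed under planar gates
and scalar multiples. The two sets that organize the proof are
\[
\U=\{\text{all unary signatures }[x,y]\},\qquad
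\Is=\{\text{all Ising signatures }[x,y,x]\},
\]
where $x$ and $y$ may be complex.

\subsection{Holographic Reduction}

Let $H=\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$.
For $g$ of arity $n$ put $\widehat g=H^{\otimes n}g$, and let
$\widehat\F=\{\widehat f: f\in\F\}$. Replace every vertex signature of a
gate by its transform. The two copies of $H$ on each internal edge cancel,
since $H=H^{\T}=H^{-1}$. So the signature of the gate is replaced by its
transform, and the value of a grid is unchanged. In particular, the
transforms of available signatures are also closed under planar gates. We
will use
\begin{equation}\label{eq:hat}
\widehat{(=_n)}=2^{1-n/2}\,[1,0,1,0,\dots],\qquad
\widehat{[x,y,x]}=[x+y,\,0,\,x-y].
\end{equation}

\subsection{Some Known Results}

The tractable classes are as follows.
\begin{itemize}
\item $\A$, the real \emph{affine} signatures, consists of the functions
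$\lambda\,\chi_L(x)\,(-1)^{q(x)}$. Here $\lambda$ is real, $\chi_L$ is the
indicator of an affine subspace of $\mathbb F_2^n$, and $q$ is a polynomial
over $\mathbb F_2$ of degree at most two. This class is closed under
products.
\item $\Pp$, the signatures of \emph{product type}, consists of the
products of unary functions, equalities $[1,0,1]$ and disequalities
$[0,1,0]$.
\item $\M$ consists of the symmetric signatures $[g_0,\dots,g_n]$ that
satisfy two conditions. The \emph{parity condition} is that $g_j=0$ for all
even $j$ or for all odd $j$. The second is that, for some $(a,c)\ne(0,0)$,
we have $ag_j+cg_{j+2}=0$ for all $0\le j\le n-2$.
\end{itemize}
We quote two algorithms and one hardness result.

\begin{theorem}\label{thm:alg}
\begin{enumerate}
\item \textup{\cite{CLX14}} If $\F\subseteq\A$ or $\F\subseteq\Pp$, then
$\CSP(\F)$ is computable in polynomial time.
\item \textup{\cite{Val08,CC,CG}} A symmetric signature is realizable by a
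matchgate if and only if it lies in $\M$. Planar grids labeled by members
of $\M$ can be evaluated in polynomial time by the FKT algorithm.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{JVW}]\label{thm:ising}
$\CSP(\{[2,1,2]\})$ is \#P-hard.
\end{theorem}

This is the hardness of evaluating the Tutte polynomial $T_G(3,2)$ on
general graphs. Indeed, placing $[2,1,2]$ on each edge of a connected graph
$G$ gives the partition function $2\,T_G(3,2)$.

\section{Polynomial Interpolation}\label{sec:interp}

For vectors $\lambda=(\lambda_1,\dots,\lambda_r)$ and
$k=(k_1,\dots,k_r)\in\mathbb Z_{\ge0}^r$, write
$\lambda^k=\prod_j\lambda_j^{k_j}$ and $|k|=\sum_jk_j$.

\begin{lemma}\label{lem:interp}
Let $N$ be an available real symmetric $2\times2$ or $4\times4$ matrix.
Write $N=\sum_{j=1}^r\lambda_jP_j$, where the $\lambda_j$ are its distinct
nonzero eigenvalues and the $P_j$ are the projections onto their
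eigenspaces. Let $\mu_1,\dots,\mu_r$ be numbers such that $\mu^k=\mu^{k'}$
whenever $|k|=|k'|$ and $\lambda^k=\lambda^{k'}$. Then
$N'=\sum_j\mu_jP_j$ is available.
\end{lemma}

\begin{proof}
Consider a grid in which $m$ vertices carry $N'$. For $|k|=m$, let $c_k$ be
the sum of the values of all grids obtained by putting $P_j$ on exactly
$k_j$ of these vertices, for each $j$. By multilinearity, the value we want
is $\sum_kc_k\mu^k$.

Replace each $N'$ by a chain of $s\ge1$ copies of $N$. This preserves
planarity and gives the value $\sum_kc_k(\lambda^k)^s$. The products
$\lambda^k$ take $L\le(m+1)^4$ distinct values $\nu$, all nonzero. The
queries $s=1,\dots,L$ therefore form a nonsingular Vandermonde system for
the sums $\sum_{k:\lambda^k=\nu}c_k$. Since $\mu^k$ is constant within each
of these sums, they determine $\sum_kc_k\mu^k$.
\end{proof}

Call a pair $(a,b)$ of real numbers \emph{flat} if $ab=0$ or $|a|=|b|$.

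\begin{corollary}\label{cor:interp}
\begin{enumerate}
\item For $N$ as above, the orthogonal projection onto the column space of
$N$ is available. So is
$\operatorname{sgn}N=\sum_j\operatorname{sgn}(\lambda_j)P_j$.
\item Let $(a,b)$ be a real pair that is not flat. If $[a,b]$ is available,
then so is $\U$. If $[a,b,a]$ is available, then so is $\Is$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part take $\mu_j=1$ and $\mu_j=\operatorname{sgn}\lambda_j$,
respectively. For the second, take $N=\diag(a,b)$, obtained by attaching
$[a,b]$ to $=_3$, or take $N=[a,b,a]$. The eigenvalues are $a,b$ in the
first case and $a\pm b$ in the second. They are nonzero and differ in
absolute value. So $\lambda^k$ and $|k|$ determine $k$, and $\mu_1,\mu_2$
are unrestricted. In the second case we get every $[x,y,x]$. In the first
we get every $\diag(x,y)$, and summing over one input gives $[x,y]$.
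\end{proof}

\section{The Crossover}\label{sec:cross}

Let $f=[f_0,\dots,f_n]$ be real, with $n\ge2$. Its \emph{windows} are the
binary signatures $[f_j,f_{j+1},f_{j+2}]$ for $0\le j\le n-2$. Regard
$[a,b,c]$ as the vector $(a,b,b,c)^{\T}\in\mathbb R^4$. These vectors form
a three-dimensional space, and the orthogonal projection onto it is
$\frac12(I+S)$. Let $V_f$ be the span of the windows of $f$, and let
$\Pi_f$ be the orthogonal projection of $\mathbb R^4$ onto $V_f$. The
\emph{rank} of $f$ is $\dim V_f$.

\begin{theorem}\label{thm:cross}
The crossover $S$ is available in each of the following cases.
\begin{enumerate}
\item Some $f\in\F$ has rank three.
\item $\Is$ and $[1,0,1,0,1]$ are available.
\item $\Is$ and $\U$ are available.
\end{enumerate}
\end{theorem}

We begin with the properties of $\Pi_f$.

\begin{lemma}\label{lem:proj}
Let $f\in\F$ have arity $n\ge2$.
\begin{enumerate}
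\item $\Pi_f$ is available.
\item $\Pi_{\widehat f}=\widehat{\Pi_f}$. In particular $f$ and
$\widehat f$ have the same rank.
\item If $n\ge3$ and $f$ has rank at most one, then $f=\lambda u^{\otimes n}$
for a real $\lambda$ and a real unary signature $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f$ as a $4\times2^{n-2}$ matrix $W$ with rows indexed by $x_1x_2$.
Its columns are the windows, with repetitions. Two copies of $f$ joined by
$n-2$ parallel edges form a planar gate with matrix $WW^{\T}$. As $W$ is
real, the column space of $WW^{\T}$ is $V_f$. Corollary~\ref{cor:interp}
now gives the first part.

The matrix of $\widehat f$ is $H^{\otimes2}WH^{\otimes(n-2)}$. Hence
$V_{\widehat f}=H^{\otimes2}V_f$ and
$\Pi_{\widehat f}=H^{\otimes2}\,\Pi_f\,H^{\otimes2}$, which is the second
part.

For the third, assume $f\neq0$, so that $f=p(x_1,x_2)\,q(x_3,\dots,x_n)$.
By symmetry we also have $f=p(x_3,x_2)\,q(x_1,x_4,\dots,x_n)$. Fixing
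$x_3,\dots,x_n$ at a point where $q\ne0$ shows that
$p(x_1,x_2)=u(x_1)u'(x_2)$. Thus $f$ is $u(x_1)$ times a function of the
other inputs. By symmetry the same holds for every input, with the same
$u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
\emph{Case 1.} Here $2\Pi_f=I+S$ is available. Rotate this signature by a
quarter turn. The crossover is unchanged. The term $I$, which imposes
$x_1=x_4$ and $x_2=x_3$, becomes the term that imposes $x_1=x_2$ and
$x_3=x_4$. Its matrix is $ee^{\T}$, where $e=(1,0,0,1)^{\T}$. So
$N=S+ee^{\T}$ is available. We have $Ne=3e$ and $Se=e$. On $e^\perp$ the
matrix $N$ agrees with $S$, whose eigenvalues are $\pm1$. Therefore
$\operatorname{sgn}N=S$, and Corollary~\ref{cor:interp} applies.

\emph{Case 2.} Let
$X=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$,
$Y=\left[\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right]$,
$Z=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$,
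and put $A=X\otimes X$, $B=Y\otimes Y$, $C=Z\otimes Z$. The following three
matrices are available.
\begin{itemize}
\item $I-iA$. The matrix of $[1,0,1,0,1]$ is $I+A$. Multiply it by
$[1,-i,1]$ on the consecutive inputs $x_4,x_1$.
\item $I-iC$. Multiply $I$, a pair of parallel edges, by $[1-i,1+i,1-i]$ on
$x_1,x_2$.
\item $I-iB$. Both $R=[1,i,1]$ and $R^{-1}=\frac12[1,-i,1]$ lie in $\Is$,
and $RZR^{-1}=Y$. Conjugate $I-iC$ by $R\otimes R$.
\end{itemize}
The matrices $A,B,C$ commute and square to $I$. They satisfy $ABC=-I$ and
$I+A+B+C=2S$. Expanding the product gives
\[
(I-iA)(I-iB)(I-iC)=(1-i)(I+A+B+C)=2(1-i)\,S .
\]

\emph{Case 3.} Multiplying $[1,i,1]$ by $[1,-i]$ on both inputs gives
$[1,1,-1]=\sqrt2\,H$. Attaching this to every edge of $=_4$ gives a nonzero
multiple of $[1,0,1,0,1]$, by~\eqref{eq:hat}. Case~2 now applies.
\end{proof}

Case~1 uses only copies of $f$. For $f=[a,0,1,0,b]$ the three windows have
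determinant $ab-1$. This accounts for the condition $ab\ne1$ under which
the crossover gadget in~\cite[Theorem~4.1]{CLX10} exists.

\section{Dichotomy for Planar Weighted \#CSP}\label{sec:csp}

We can now prove the main theorem of~\cite{CLX10} (Theorem~5.1 there),
together with its counterpart for general graphs.

\begin{theorem}\label{thm:main}
Let $\F$ be a set of real symmetric signatures.
\begin{enumerate}
\item If $\F\subseteq\A$ or $\F\subseteq\Pp$, then $\CSP(\F)$ is computable
in polynomial time. Otherwise $\CSP(\F)$ is \#P-hard.
\item If $\widehat\F\subseteq\M$, that is, if every member of $\F$ is
realizable by a matchgate under the basis
$\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$, then
$\PlCSP(\F)$ is computable in polynomial time by a holographic algorithm.
\item If $\F\not\subseteq\A$, $\F\not\subseteq\Pp$ and
$\widehat\F\not\subseteq\M$, then $\PlCSP(\F)$ is \#P-hard.
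\end{enumerate}
\end{theorem}

There is one lemma for each tractable class.

\begin{lemma}\label{lem:P}
If $\U$ is available and $\Is$ is not, then $\F\subseteq\Pp$.
\end{lemma}

\begin{proof}
Let $f\in\F$ have arity $n$. We may assume $n\ge2$. Attaching unary
signatures $[\alpha_k,\beta_k]$ to $n-2$ inputs of $f$ gives
\[
\sum_{j=0}^{n-2}\gamma_j\,[f_j,f_{j+1},f_{j+2}],
\qquad\text{where}\quad
\sum_{j=0}^{n-2}\gamma_jz^j=\prod_{k=1}^{n-2}(\alpha_k+\beta_kz).
\]
Up to a scalar, every polynomial of degree at most $n-2$ factors in this
way. So every rational combination $B=[a,b,c]$ of the windows is available.

Suppose such a $B$ has $b\,(ac-b^2)(a^2+c^2)\ne0$. Choose $t\in\{1,2\}$
with $a+tc\ne0$. The available matrix $B\diag(1,t)B$ is positive definite,
and its off-diagonal entry is $b(a+tc)\ne0$. Multiplying both inputs by a
suitable unary signature turns it into $[1,\rho,1]$ with $0<|\rho|<1$. Then
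$\Is$ is available by Corollary~\ref{cor:interp}, a contradiction.

Hence the polynomial $b\,(ac-b^2)(a^2+c^2)$ vanishes on the linear space
$V_f$, and so one of its three factors vanishes on all of $V_f$. If that
factor is $b$, then $f=[f_0,0,\dots,0,f_n]\in\Pp$. Otherwise, for $n=2$,
$f$ is a product of unary functions or a multiple of $[0,1,0]$, and lies in
$\Pp$. For $n\ge3$, note that neither $ac-b^2$ nor $a^2+c^2$ can vanish on
a plane. The zero set of $a^2+c^2$ is a line, and every plane contains a
nonzero vector with $c=-a$, at which $ac-b^2<0$. So $f$ has rank at most
one, and $f\in\Pp$ by Lemma~\ref{lem:proj}.
\end{proof}

\begin{lemma}\label{lem:A}
If neither $\U$ nor $\Is$ is available, then $\F\subseteq\A$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:interp}, a real pair $(a,b)$ is flat whenever $[a,b]$
or $[a,b,a]$ is available. We first deduce the following.
\begin{quote}
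$(*)$ The nonzero entries of an available real $2\times2$ matrix all have
the same absolute value, and their number is not three.
\end{quote}
The entrywise square
$\left[\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right]$ of such a
matrix is available, and so are its vectors of row sums and of column sums.
Both of these pairs are therefore flat. If one row is zero, then the other
row is the vector of column sums, and $(*)$ follows. A zero column is
treated in the same way. Otherwise flatness gives $p+q=r+s$ and $p+r=q+s$.
Then the square is $[p,q,p]$, so $(p,q)$ is flat, and $(*)$ follows again.

Let $f\in\F$ have arity $n$. A flat unary signature is affine. So is a
binary signature satisfying $(*)$, because its support is empty or an
affine subspace, and every sign pattern on two bits is quadratic. We may
thus assume $n\ge3$. The available binary signature $f(x,y,\dots,y)$ has
entries $f_0,f_1,f_{n-1},f_n$. By $(*)$, the pairs $(f_0,f_1)$ and
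$(f_0,f_n)$ are flat. The diagonal of $\Pi_f$ is also an available binary
signature, obtained by identifying $x_1$ with $x_4$ and $x_2$ with $x_3$.
We distinguish cases by the rank of $f$.

\emph{Rank three.} The diagonal of $\Pi_f=\frac12(I+S)$ is $[1,\frac12,1]$,
contrary to $(*)$.

\emph{Rank at most one.} By Lemma~\ref{lem:proj},
$f=\lambda[a,b]^{\otimes n}$ and $(f_0,f_1)=\lambda a^{n-1}(a,b)$. So $f=0$
or $(a,b)$ is flat. In both cases $f\in\A$.

\emph{Rank two.} Let $v=(a,b,b,c)^{\T}\ne0$ be orthogonal to $V_f$, so that
\[
af_j+2bf_{j+1}+cf_{j+2}=0\qquad(0\le j\le n-2).
\]
Then $\Pi_f=\frac12(I+S)-vv^{\T}/\|v\|^2$. Its diagonal, multiplied by
$\|v\|^2=a^2+2b^2+c^2$, is
\[
\bigl[\,2b^2+c^2,\ \tfrac12(a^2+c^2),\ a^2+2b^2\,\bigr].
\]
If $a=c=0$, then $f=[f_0,0,\dots,0,f_n]$, which is affine because
$(f_0,f_n)$ is flat. Otherwise at least three of the four entries of this
binary signature are positive. By $(*)$ all four are equal, which forces
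$a^2=c^2$ and $b=0$. So $f_{j+2}=(-1)^\epsilon f_j$ for all $j$, with a
fixed $\epsilon\in\{0,1\}$. Equivalently,
\[
f(x)=(-1)^{\epsilon\sum_{j<k}x_jx_k}\;u(x_1\oplus\dots\oplus x_n),
\qquad u=[f_0,f_1].
\]
Since $(f_0,f_1)$ is flat, $f\in\A$.
\end{proof}

\begin{lemma}\label{lem:M}
If $\Is$ is available and $S$ is not, then $\widehat\F\subseteq\M$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cross}, no member of $\F$ has rank three, and neither
$\U$ nor $[1,0,1,0,1]$ is available. Let $f\in\F$ and
$g=\widehat f=[g_0,\dots,g_n]$. By~\eqref{eq:hat}, $[1,0]$ and all
$[x,0,y]$ are transforms of available signatures.

We claim that $g_jg_{j+1}=0$ for every $j$. Join two copies of $g$ by $n-1$
parallel edges, put $[1,0,t]$ on each of these edges, and attach $[1,0]$ to
one of the two remaining inputs. The result is the unary signature
\[
\Bigl[\ \sum_{j=0}^{n-1}\binom{n-1}{j}g_j^2\,t^j,\ \
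\sum_{j=0}^{n-1}\binom{n-1}{j}g_jg_{j+1}\,t^j\ \Bigr].
\]
If some $g_jg_{j+1}\ne0$, both entries are nonzero polynomials in $t$.
Choose an integer $t$ at which neither vanishes. Attaching the signatures
$[x,0,y]$ then gives every unary signature. Transforming back shows that
$\U$ is available, a contradiction. This proves the claim, and settles the
case $n=1$. Let $n\ge2$.

Suppose first that $g_k\ne0$ for some $0<k<n$. As $g$ has rank at most two
by Lemma~\ref{lem:proj}, there is $(a,b,c)\ne0$ with
$ag_j+bg_{j+1}+cg_{j+2}=0$ for all $j$. By the claim $[0,g_k,0]$ is a
window, so $b=0$. It remains to check the parity condition. If $ac\ne0$, it
follows from $g_0g_1=0$ and the recurrence. If $a=0$, only $g_0$ and $g_1$
can be nonzero. If $c=0$, only $g_{n-1}$ and $g_n$ can be nonzero. In these
two cases the claim leaves at most one nonzero entry. Thus $g\in\M$.

Otherwise $g=[g_0,0,\dots,0,g_n]$. If $n=2$ or $g_0g_n=0$, then $g\in\M$.
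In the remaining case $V_g$ is spanned by $[1,0,0]$ and $[0,0,1]$, so
$\Pi_g=\diag(1,0,0,1)$ is the signature $=_4$. By Lemma~\ref{lem:proj}
and~\eqref{eq:hat}, $\Pi_f=\frac12[1,0,1,0,1]$ is then available, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithms come from Theorem~\ref{thm:alg}. For part~2, transform every
signature of the grid by $H$. The value is unchanged, and by~\eqref{eq:hat}
the equalities also become members of $\M$.

Now suppose $\F\not\subseteq\A$ and $\F\not\subseteq\Pp$. By
Lemmas~\ref{lem:P} and~\ref{lem:A}, $\Is$ is available. In particular
$[2,1,2]$ is available, so $\CSP(\F)$ is \#P-hard by
Theorem~\ref{thm:ising}.

If moreover $\widehat\F\not\subseteq\M$, then $S$ is available by
Lemma~\ref{lem:M}. Draw any grid of $\CSP(\{[2,1,2]\})$ in the plane with
polynomially many simple crossings, and put a vertex labeled $S$ at each
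crossing. The new grid is planar and has the same value. Hence, for some
finite $\F_0\subseteq\F$,
\[
\CSP(\{[2,1,2]\})\ \le_{\T}\ \PlCSP(\{[2,1,2],S\})\ \le_{\T}\ \PlCSP(\F_0),
\]
and $\PlCSP(\F)$ is \#P-hard.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} D.~J. Brod and E.~F. Galv\~ao. Extending matchgates into
universal quantum computation. \emph{Phys. Rev. A} 84:022310, 2011.

\bibitem{CC} J.-Y. Cai and V. Choudhary. Some results on matchgates and
holographic algorithms. \emph{Int. J. Software and Informatics} 1(1):3--36,
2007.

\bibitem{CF} J.-Y. Cai and Z. Fu. Holographic algorithm with matchgates is
universal for planar \#CSP over Boolean domain. \emph{STOC} 2017.
arXiv:1603.07046.

\bibitem{CFS} J.-Y. Cai, Z. Fu and S. Shao. From Holant to quantum
entanglement and back. \emph{ICALP} 2020.

\bibitem{CG} J.-Y. Cai and A. Gorenstein. Matchgates revisited.
\emph{Theory of Computing} 10(7):167--197, 2014.

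\bibitem{CGW} J.-Y. Cai, H. Guo and T. Williams. A complete dichotomy rises
from the capture of vanishing signatures. \emph{SIAM J. Comput.}
45(5):1671--1728, 2016.

\bibitem{CLX09} J.-Y. Cai, P. Lu and M. Xia. Holant problems and counting
CSP. \emph{STOC} 2009, 715--724.

\bibitem{CLX10} J.-Y. Cai, P. Lu and M. Xia. Holographic algorithms with
matchgates capture precisely tractable planar \#CSP. \emph{FOCS} 2010.
Theorem numbers refer to arXiv:1008.0683.

\bibitem{CLX14} J.-Y. Cai, P. Lu and M. Xia. The complexity of complex
weighted Boolean \#CSP. \emph{J. Comput. Syst. Sci.} 80(1):217--236, 2014.

\bibitem{CT} J.-Y. Cai and Z. Tang. Entrywise logarithmic matrix algebra
and dichotomy of planar graph homomorphisms. arXiv:2610.00828, 2026.

\bibitem{DG} M. Dyer and C. Greenhill. The complexity of counting graph
homomorphisms. \emph{Random Structures \& Algorithms} 17:260--289, 2000.

\bibitem{GST} J. Guan, S. Shao and Z. Tang. A dichotomy for Boolean complex
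Holant problems with conjugate-closed signature sets. arXiv:2609.13132,
2026.

\bibitem{GW} H. Guo and T. Williams. The complexity of planar Boolean \#CSP
with complex weights. \emph{J. Comput. Syst. Sci.} 107:1--27, 2020.

\bibitem{JVW} F. Jaeger, D.~L. Vertigan and D.~J.~A. Welsh. On the
computational complexity of the Jones and Tutte polynomials. \emph{Math.
Proc. Cambridge Philos. Soc.} 108:35--53, 1990.

\bibitem{Kas} P.~W. Kasteleyn. Graph theory and crystal physics. In
\emph{Graph Theory and Theoretical Physics}, 43--110. Academic Press, 1967.

\bibitem{LM} C. Liu and B. Meng. A dichotomy for planar graph homomorphisms
with nonnegative weights. arXiv:2610.05412, 2026.

\bibitem{SC} S. Shao and J.-Y. Cai. A dichotomy for real Boolean Holant
problems. \emph{FOCS} 2020.

\bibitem{TF} H.~N.~V. Temperley and M.~E. Fisher. Dimer problem in
statistical mechanics: an exact result. \emph{Philos. Mag.} 6:1061--1063,
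1961.

\bibitem{Vad} S.~P. Vadhan. The complexity of counting in sparse, regular,
and planar graphs. \emph{SIAM J. Comput.} 31(2):398--427, 2001.

\bibitem{Val79} L.~G. Valiant. The complexity of enumeration and
reliability problems. \emph{SIAM J. Comput.} 8(3):410--421, 1979.

\bibitem{Val08} L.~G. Valiant. Holographic algorithms. \emph{SIAM J.
Comput.} 37(5):1565--1594, 2008.

\end{thebibliography}

\end{document}
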